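\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}
\def\D{\mathcal D}\def\E{\mathcal E}\def\K{\mathcal K}
\def\M{\mathcal M}\def\P{\mathcal P}\def\R{\mathcal R}
\def\Z{\mathcal Z}\def\k{\mathbf k}\def\one{\mathbf 1}
\def\tC{\widetilde{\mathcal C}}\def\tD{\widetilde{\mathcal D}}
\def\tE{\widetilde{\mathcal E}}
\def\Vec{\mathrm{Vec}}\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}\def\bAut{\overline{\mathrm{Aut}}}
\def\Rep{\mathrm{Rep}}\def\id{\mathrm{id}}\def\Id{\mathrm{Id}}
\def\ev{\mathrm{ev}}\def\coev{\mathrm{coev}}\def\ad{\mathrm{ad}}
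\def\ot{\otimes}\def\tr{\triangleright}\def\tl{\triangleleft}

\begin{document}

\title[Exact factorizations of tensor categories]{Exact factorizations and twisted Deligne products of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the exact factorizations $\C\bullet\D$ with given factors, when each factor is a semisimple tensor category or a finite tensor category in characteristic zero. They are described by a group $L$ which factors into the universal grading groups of $\C$ and $\D$, homomorphisms from $L$ to two groups of autoequivalences, and a trivialization of a relative $4$-cocycle on $L$. In particular, this completes the classification of twisted Deligne products begun by Etingof, Nikshych and Ostrik. We also determine which exact factorizations of fusion categories are bicrossed products and construct one which is not, answering a question of M\"uller, Pe\~na Pollastri and Plavnik.
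\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\k$. Tensor categories over $\k$ are understood as in \cite[Definition 4.1.1]{EGNO}; they need not be semisimple or finite. An \emph{exact factorization} $\E=\C\bullet\D$ is a tensor category $\E$ containing $\C$ and $\D$ as tensor subcategories, such that $X\boxtimes Y\mapsto X\ot Y$ is an equivalence of abelian categories $\C\boxtimes\D\to\E$ (cf.~\cite{G,BG}). As in \cite{ENO2}, an equivalence between two exact factorizations is \emph{marked} if its restrictions to $\C$ and $\D$ are monoidally isomorphic to the given embeddings. For semisimple $\C,\D$, one calls $\E$ a \emph{twisted Deligne product} if $X\ot Y\cong Y\ot X$ for all $X\in\C$, $Y\in\D$.

\begin{example}\label{groups}
An exact factorization $\Vec_G\bullet\Vec_H$ has the form $\Vec_L^\omega$, where $L=GH$ is an exact factorization of groups and $\omega$ is a $3$-cocycle equal to $1$ on $G$ and on $H$. For fixed $L$, the marked equivalence classes form the relative cohomology group $H^3(L;G,H)$ with coefficients in $\k^\times$.
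\end{example}

Our goal is to show that the classification for general factors has the same shape, with an additional obstruction in $H^4(L;G,H)$.

Let $G=U_\C$ be the universal grading group of $\C$. The \emph{universal cover} $\tC$ is the matrix category with entries $\tC(a,a')=\C_{a^{-1}a'}$, $a,a'\in G$. Let $\Sigma_\C$ be its group of tensor autoequivalences up to isomorphism. It permutes the index set $G$, and it contains $G$ as the group of deck transformations. Put $H=U_\D$. A \emph{matched triple} $(L,\phi,\psi)$ consists of an exact factorization of groups $L=GH$ and homomorphisms $\phi:L\to\Sigma_\C$, $\psi:L\to\Sigma_\D$, such that $\phi|_G$ and $\psi|_H$ are the deck actions, while $\phi(H)$ and $\psi(G)$ fix the index $1$. Each of $\phi,\psi$ separately determines a class $[\delta_\phi],[\delta_\psi]\in H^4(L;G,H)$, given by formula \eqref{delta}.

For semisimple $\C$, let $\Aut_1(\C)$ be the group of classes of tensor autoequivalences fixing every simple object, and let $\bAut_1(\C)$ be its quotient by $H^2(G,\k^\times)$. Write $\Gamma_n(G,H)=H^n(G\times H;G,H)$.

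\begin{theorem}\label{main}
Suppose that each of $\C,\D$ is semisimple, or is finite with $\operatorname{char}\k=0$.

(i) (Theorem \ref{split}) The universal cover of every exact factorization $\C\bullet\D$ is the ordinary Deligne product $\tC\boxtimes\tD$.

(ii) (Theorem \ref{class}) Every exact factorization $\C\bullet\D$ determines a matched triple. A triple $(L,\phi,\psi)$ occurs if and only if $[\delta_\phi][\delta_\psi]=1$. In that case the marked equivalence classes with this triple form a torsor over $H^3(L;G,H)$.

(iii) (Theorem \ref{twisted}) For semisimple $\C,\D$, the $\Gamma_3(G,H)$-orbits on marked classes of twisted Deligne products are in bijection with the pairs of homomorphisms
\[
\overline\phi:H\to\bAut_1(\C),\qquad \overline\psi:G\to\bAut_1(\D)
\]
whose obstruction $[\delta_\phi][\delta_\psi]\in\Gamma_4(G,H)$ is trivial.

(iv) (Theorem \ref{bicrossed}, Example \ref{heis}) An exact factorization of fusion categories is a bicrossed product if and only if $[\delta_\phi]=1$. There are twisted Deligne products for which this fails.
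\end{theorem}

The closest earlier work is that of Etingof, Nikshych and Ostrik \cite{ENO2}, who treat semisimple categories. Their main result, \cite[Theorem 1.2]{ENO2}, says that a twisted Deligne product is ordinary if $G=H=1$, or if one factor has trivial universal grading group and trivial $\Aut_1$. They also construct the invariants $\overline\phi,\overline\psi$ and the free action of $\Gamma_3(G,H)$, and obtain finer results when a factor is pointed or has no gradings. Part (iii) shows that these invariants always separate the orbits, and determines which values they take. Their main theorem follows from Corollary \ref{trivialU}.

M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP1} determined the fusion rings of exact factorizations of fusion categories, and showed that the adjoint subcategory is a twisted Deligne product. Combined with \cite{ENO2}, this reduces the classification to a tower of graded extensions, each governed by a Brauer--Picard groupoid \cite{ENO1}. Part (ii) replaces the tower by a single step, whose input is computed in $\C$ and $\D$ separately. Part (iv) answers \cite[Question 3]{MPP1}, which asks whether every exact factorization is a bicrossed product and, if not, by how much it can differ from one. A positive answer was known when one factor is $\Vec_H$ \cite{MPP2}.

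The proofs use only one property of the factors, stated in Definition \ref{discrete}. Some such hypothesis is necessary: the theorem fails for finite tensor categories in positive characteristic, and for general tensor categories in characteristic zero (Example \ref{lie}). We do not give a classification in those cases.

Section 2 collects background on gradings, covers and relative cohomology. Section 3 proves the classification and ends with examples. The Appendix verifies Definition \ref{discrete} for finite tensor categories in characteristic zero.

\section{Preliminaries}

\subsection{Deligne products}
A locally finite abelian category is a union of categories of finite-dimensional modules over finite-dimensional algebras, and $A\text{-mod}\boxtimes B\text{-mod}=(A\ot B)\text{-mod}$. This gives the following facts.

(D1) Length is multiplicative under $\boxtimes$, and every simple object is a product of simple objects. For simple $Y$, the functor $X\mapsto X\boxtimes Y$ is fully faithful and its image is closed under subquotients. The same holds in the other variable.

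(D2) Every object $E$ is a quotient of some $X\boxtimes Y$. For an ind-object $N$, a morphism $E\to N$ is the same as a family of linear maps $\Hom(X\boxtimes Y,E)\to\Hom(X\boxtimes Y,N)$ natural in $X$ and $Y$. (To see this, take $X=A$ and $Y=B$.)

Recall also that in a tensor category, tensoring with a nonzero object is exact and faithful, and commutes with colimits of ind-objects. Duals are as in \cite{EGNO}, so $\ev_X:X^*\ot X\to\one$, and $\one$ embeds in $X\ot X^*$ and in ${}^*X\ot X$ when $X\neq0$.

\subsection{The universal grading group}
Let $\C=\bigoplus_{g\in U_\C}\C_g$ be the universal grading of $\C$ (\cite{GN}, \cite[Section 4.14]{EGNO}). Consider the ind-object
\[
F_\C=\int^{X\in\C}X^*\ot X,
\]
with universal dinatural maps $i_X:X^*\ot X\to F_\C$. It carries a standard half-braiding (see \cite{BV}), given by
\begin{equation}\label{standard}
\varsigma_Z:F_\C\ot Z\to Z\ot F_\C,\qquad
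\varsigma_Z(i_X\ot1)=(1\ot i_{X\ot Z})(\coev_Z\ot1).
\end{equation}
Let $\C_\ad$ be the tensor subcategory generated by the finite-length subobjects of $F_\C$. Since the $i_X$ with $X$ homogeneous are jointly epimorphic, $\C_\ad\subset\C_1$.

\begin{definition}\label{discrete}
A tensor category $\C$ is \emph{discretely graded} if $\C_\ad=\C_1$.
\end{definition}

\begin{lemma}\label{suff}
Semisimple tensor categories are discretely graded. So are finite tensor categories in characteristic zero.
\end{lemma}

\begin{proof}
The first statement is proved as in \cite{GN}. Here $F_\C=\bigoplus X^*\ot X$, summed over simple $X$. By \eqref{standard}, $X^*\ot\C_\ad\ot X\subset\C_\ad$ for simple $X$. Hence $E^*\ot E\in\C_\ad$ for every tensor product $E$ of simple objects. A simple object of degree $1$ occurs together with $\one$ in some such $E$ \cite[Section 2.1]{ENO2}, so it occurs in $E^*\ot E$. The second statement is Proposition \ref{finite}.
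\end{proof}

From now until the examples, $\C$ and $\D$ are discretely graded, $G=U_\C$ and $H=U_\D$.

\subsection{The group \texorpdfstring{$\Sigma_\C$}{Sigma}}
The universal cover $\tC$ is the $2$-category with object set $G$ and $\tC(a,a')=\C_{a^{-1}a'}$. Composition of $1$-morphisms is $\ot$, written from left to right. This is a categorical form of the smash product of a graded ring \cite{CM}. Similarly, $\tC\boxtimes\tD$ has object set $G\times H$ and morphism categories $\tC(a,a')\boxtimes\tD(b,b')$.

We treat these $2$-categories like multitensor categories. Thus an \emph{equivalence} is a pseudofunctor which is bijective on objects and is a linear equivalence on each morphism category. We take it to be strictly unital, and write its tensor structure as $J:T(X)\ot T(X')\to T(X\ot X')$. An \emph{isomorphism} between two equivalences which agree on objects is a natural isomorphism on each morphism category, compatible with $J$.

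Let $\Sigma_\C$ be the group of isomorphism classes of autoequivalences of $\tC$. For $g\in G$, the \emph{deck transformation} $\tau_g$ sends $a$ to $ga$ and is the identity on morphism categories.

\begin{lemma}\label{scalars}
Let $\M$ be $\tC$ or $\tC\boxtimes\tD$. The automorphisms of an equivalence with source $\M$ are exactly those acting on $\M(x,y)$ by a scalar $f(y)/f(x)$, for a $\k^\times$-valued function $f$ on objects.
\end{lemma}

\begin{proof}
It suffices to consider an automorphism $\eta$ of the identity. Let $\M=\tC$. For $X\in\tC(a',a)$ we have $\eta_{X^*\ot X}=(\eta_X^{-1})^*\ot\eta_X$, so $i_X\eta_{X^*\ot X}=i_X$ by dinaturality. Thus $\eta$ is trivial on $F_\C$, regarded as an ind-object of $\tC(a,a)$. It is therefore trivial on all of $\tC(a,a)=\C_\ad$.

Fix a simple $X_0\in\tC(a,a')$. Any $X\in\tC(a,a')$ embeds in $(X\ot{}^*X_0)\ot X_0$, so $\eta_X$ is the same scalar $\eta(a,a')$ as $\eta_{X_0}$. These scalars are multiplicative, and we take $f(a)=\eta(1,a)$. For $\tC\boxtimes\tD$, apply this to the $1$-morphisms $X\boxtimes\one$ and $\one\boxtimes Y$ and use (D2). The converse is clear.
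\end{proof}

A degree-preserving tensor autoequivalence $T$ of $\C$ lifts to an autoequivalence $\widetilde T$ of $\tC$ which fixes all objects and commutes with the $\tau_g$. A normalized $2$-cocycle $\beta$ on $G$ gives such a $T$, namely the identity functor with tensor structure $\beta(\deg X,\deg X')$. We denote it by $(\Id,\beta)$.

\begin{lemma}\label{kernel}
$\widetilde T\cong\Id$ if and only if $T\cong(\Id,\beta)$ for some $\beta$. In particular, $\bAut_1(\C)\subset\Sigma_\C$ for semisimple $\C$.
\end{lemma}

\begin{proof}
If $T=(\Id,\beta)$, the scalars $\beta(a,g)$ on $\tC(a,ag)$ define an isomorphism $\widetilde T\to\Id$, by the cocycle identity. Conversely, let $\eta:\widetilde T\to\Id$ be an isomorphism, with components $\eta^a$ on $\tC(a,ag)=\C_g$. Comparing $\eta$ with its conjugate by $\tau_a$ and using Lemma \ref{scalars}, we get $\eta^a=\beta(a,g)\eta^1$ for some scalars $\beta(a,g)$. Then
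\[
\eta^1_{X\ot X'}J=\beta(\deg X,\deg X')\,\eta^1_X\ot\eta^1_{X'},
\]
so $\eta^1$ identifies $T$ with $(\Id,\beta)$.
\end{proof}

\subsection{Relative cohomology}
Let $L=GH$ be an exact factorization of groups. Write $hg=(h\tr g)(h\tl g)$ with $h\tr g\in G$ and $h\tl g\in H$. Let $C^n(L;G,H)$ be the group of normalized cochains $L^n\to\k^\times$ equal to $1$ on $G^n$ and on $H^n$. The cohomology $H^n(L;G,H)$ of this complex fits into Kac's exact sequence (\cite{K}, see also \cite{BSV}), with coefficients $\k^\times$:
\[
\cdots\to H^n(L;G,H)\to H^n(L)\to H^n(G)\oplus H^n(H)\to\cdots.
\]
For $L=G\times H$ the restriction maps are surjective. So $\Gamma_n(G,H)$ is their kernel for $n\ge2$, in agreement with the notation of \cite{ENO2}.

\section{Classification of exact factorizations}

\subsection{The group attached to an exact factorization}
Let $\E=\C\bullet\D$. Taking duals shows that also $\E=\D\bullet\C$, so every statement below remains true with $\C$ and $\D$ interchanged.

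Let $X,X'\in\C$ and $Y,Y'\in\D$. The \emph{mate} of $f:Y'\ot X'\to X\ot Y$ is the morphism $f^\flat:X^*\ot Y'\to Y\ot X'^*$ defined by
\[
(1\ot\ev_{X'})(f^\flat\ot1)=(\ev_X\ot1)(1\ot f).
\]
The first step is to show that $F_\C$ commutes with $\D$.

\begin{lemma}\label{sigma}
There are unique isomorphisms $\sigma_Y:F_\C\ot Y\to Y\ot F_\C$, $Y\in\D$, such that for every $f$ as above
\begin{equation}\label{sig}
\sigma_Y(i_X\ot1)(1\ot f)=(1\ot i_{X'})(f^\flat\ot1).
\end{equation}
They are natural in $Y$, and $\sigma_{Y_1\ot Y_2}=(1\ot\sigma_{Y_2})(\sigma_{Y_1}\ot1)$.
\end{lemma}

\begin{proof}
For an ind-object $N$ of $\E$, consider the families of linear maps
\[
\gamma:\Hom(Y'\ot X',X\ot Y)\to\Hom(X^*\ot Y'\ot X',N)
\]
natural in $X,X',Y'$. The target equals $\Hom(Y'\ot X',X\ot N)$. By (D2), such a family is the same as a collection of maps $X\ot Y\to X\ot N$ natural in $X$, that is, a morphism $u:F_\C\ot Y\to N$. Explicitly, $\gamma(f)=u(i_X\ot1)(1\ot f)$.

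On the other hand, the source equals $\Hom(X^*\ot Y',Y\ot X'^*)$ and the target equals $\Hom(X^*\ot Y',N\ot X'^*)$. By (D2) again, $\gamma$ is the same as a morphism $u':Y\ot F_\C\to N$, with $\gamma(f)=u'(1\ot i_{X'})(f^\flat\ot1)$. The Yoneda lemma now gives $\sigma_Y$ and its naturality.

For each $X$, choose epimorphisms $f_1:Y_1'\ot X'\to X\ot Y_1$ and $f_2:Y_2'\ot X''\to X'\ot Y_2$. Then $f=(f_1\ot1)(1\ot f_2)$ is an epimorphism with mate $(1\ot f_2^\flat)(f_1^\flat\ot1)$. Applying \eqref{sig} to $f_1$ and then to $f_2$, we see that $(1\ot\sigma_{Y_2})(\sigma_{Y_1}\ot1)$ satisfies \eqref{sig} for this $f$. As $X$ varies, the maps $(i_X\ot1)(1\ot f)$ are jointly epimorphic, which proves the last formula.
\end{proof}

Passing to colimits, we may allow $Y$ and $Y'$ to be ind-objects in Lemma \ref{sigma}.

\begin{lemma}\label{simple}
For simple $Y\in\D$ and $g\in G$, there are $g'\in G$ and a simple $Y'\in\D$ such that $Y\ot\C_g=\C_{g'}\ot Y'$ as full subcategories of $\E$.
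\end{lemma}

\begin{proof}
Consider the objects $X\in\C_1$ such that $X\ot Y\in Y\ot\C_1$ and $Y\ot X\in\C_1\ot Y$ for all simple $Y$. By (D1) they form a tensor subcategory, and by Lemma \ref{sigma} it contains $\C_\ad=\C_1$. Thus $Y\ot\C_1=\C_1\ot Y$ for all simple $Y$.

Choose a simple $X_0\in\C_g$. By (D1), $Y\ot X_0\cong X_0'\ot Y'$ with $X_0',Y'$ simple. Put $g'=\deg X_0'$. Any $X\in\C_g$ embeds in $X_0\ot Z$ with $Z=X_0^*\ot X\in\C_1$. So $Y\ot X$ embeds in $X_0'\ot Y'\ot Z\in\C_{g'}\ot Y'$, and hence lies in $\C_{g'}\ot Y'$. For the reverse inclusion, embed $X'\in\C_{g'}$ in $(X'\ot{}^*X_0')\ot X_0'$ and argue in the same way.
\end{proof}

Let $\C_g\D_h$ be the direct summand of $\E$ corresponding to $\C_g\boxtimes\D_h$. For fusion categories, the next statement is \cite[Proposition 3.25]{MPP1}.

\begin{proposition}\label{L}
The universal grading group of $\E$ is an exact factorization $L=GH$, and $\E_{gh}=\C_g\D_h$.
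\end{proposition}

\begin{proof}
For simple $X,Y$ write $Y\ot X\cong X'\ot Y'$. By Lemma \ref{simple}, the pair $(\deg X',\deg Y')$ depends only on $Y$ and $\deg X$. Interchanging the factors and taking duals, we see that it also depends only on $X$ and $\deg Y$. So it depends only on the two degrees. Therefore the product of two summands $\C_g\D_h$ lies in a single such summand. This makes the set $G\times H$ a monoid. It is generated by the subgroups $G$ and $H$, so it is a group $L$. Any grading of $\E$ restricts to gradings of $\C$ and $\D$, so it factors through $L$.
\end{proof}

\subsection{Crossings}
We label an object $l\in L$ of $\tE$ by the pair $(a,b)\in G\times H$ with $lH=aH$ and $lG=bG$. This labeling is a bijection. The \emph{row} $\R_b\subset\tE$ consists of the objects $(a,b)$, $a\in G$, and the $1$-morphisms between them which lie in $\C$. The \emph{column} $\K_a$ is defined in the same way using $\D$. Thus $\R_1=\tC$ and $\K_1=\tD$, and composition gives equivalences
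\begin{equation}\label{rowcol}
\R_b(a,a')\boxtimes\K_{a'}(b,b')\to\tE((a,b),(a',b')).
\end{equation}

A \emph{chart} of $\R_b$ is an equivalence $T:\tC\to\R_b$ with $T(a)=(a,b)$. Let $T,T'$ be charts of $\R_b,\R_{b'}$. A \emph{crossing} $W$ from $T$ to $T'$ consists of objects $W_a\in\K_a(b,b')$, $a\in G$, and isomorphisms
\[
c_X:T(X)\ot W_{a'}\to W_a\ot T'(X),\qquad X\in\tC(a,a').
\]
These are required to be natural in $X$ and \emph{multiplicative}, meaning that $c_\one=\id$ and $c_{X\ot X'}=(c_X\ot1)(1\ot c_{X'})$, with the tensor structures of $T,T'$ suppressed. By (D1), all the $W_a$ have the same length.

Crossings form an abelian category $\P(T,T')$, and the evaluation functors $W\mapsto W_a$ are exact and faithful. As in the Drinfeld center, crossings can be tensored componentwise and have duals. For instance, $W^*\in\P(T',T)$ has components $W_a^*$ and structure maps $(c_{{}^*X})^*$. An \emph{ind-crossing} is defined in the same way, with the $W_a$ allowed to be ind-objects.

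\begin{lemma}\label{key}
Let $W$ be an ind-crossing and $V\subset W_a$ a subobject of finite length. Then $W$ has a subcrossing whose component at $a$ is $V$. Consequently, evaluation $\P(T,T')\to\K_a(b,b')$ is fully faithful, and its image is closed under subquotients.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{stable}
c_X(T(X)\ot V)=V\ot T'(X)\qquad\text{for all }X\in\tC(a,a).
\end{equation}
By comparing lengths, this is equivalent to the vanishing of the induced map $T(X)\ot V\to(W_a/V)\ot T'(X)$. This map is a natural transformation between exact functors of $X$, so its vanishing passes to subquotients and direct sums. Condition \eqref{stable} also passes to tensor products. It passes to duals because $c_{X^*}=(c_X^{-1})^\flat$, as follows from naturality with respect to $\ev_X$. Since $\tC(a,a)=\C_\ad$, it remains to prove the vanishing for the ind-object $F_\C$.

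This object is the coend of $X^*\ot X$ over all $X\in\tC(a',a)$ and all $a'$. As $T,T'$ are equivalences, we may identify $T(F_\C)$ and $T'(F_\C)$ with $F_\C$, so that $i_X$ goes to $i_{T(X)}$ and $i_{T'(X)}$. Put $f=c_X^{-1}$. Then $c_{X^*\ot X}(1\ot f)=f^\flat\ot1$. By naturality, $c_{F_\C}$ satisfies \eqref{sig} for all these $f$. They are isomorphisms, so $c_{F_\C}=\sigma_{W_a}$. Since $\sigma$ is natural, it carries $F_\C\ot V$ to $V\ot F_\C$. This proves \eqref{stable}.

Now choose a simple $X_{a'}\in\tC(a,a')$ for each $a'$. By (D1), there is a unique subobject $V_{a'}\subset W_{a'}$ such that
\[
c_X(T(X)\ot V_{a'})=V\ot T'(X)
\]
for $X=X_{a'}$. By \eqref{stable}, this equality holds for all $X$ in $\tC(a,a)\ot X_{a'}$. It then holds for their subobjects, that is, for all $X\in\tC(a,a')$. For $X\in\tC(a',a'')$, apply it to $X_{a'}$ and to $X_{a'}\ot X$ and cancel the factor $T(X_{a'})$. We obtain $c_X(T(X)\ot V_{a''})=V_{a'}\ot T'(X)$. So the $V_{a'}$ form a subcrossing, and $V_a=V$.

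Closure under subquotients follows. For fullness, extend the graph of a morphism $W_a\to W'_a$ to a subcrossing of $W\oplus W'$. Its projection to $W$ is invertible at $a$, hence invertible.
\end{proof}

\begin{lemma}\label{charts}
Let $T$ be a chart of $\R_b$.

(i) If $\P(T,T')\ne0$, then evaluation $\P(T,T')\to\K_a(b,b')$ is an equivalence for every $a$.

(ii) For each $b'$ there is a chart $T'$ of $\R_{b'}$ with $\P(T,T')\neq0$, and it is unique up to isomorphism.
\end{lemma}

\begin{proof}
(i) First let $T'=T$. By Lemma \ref{key}, the image of evaluation is a tensor subcategory of $\K_a(b,b)=\D_1$. By Lemma \ref{sigma} with the factors interchanged, the constant family $F_\D$ is an ind-crossing from $T$ to $T$. By Lemma \ref{key}, the image contains all finite-length subobjects of $F_\D$, so it equals $\D_\ad=\D_1$.

In general the image contains some $Y\neq0$, hence all subobjects of objects of $\K_a(b,b)\ot Y$. Every $Y'\in\K_a(b,b')$ embeds in $(Y'\ot{}^*Y)\ot Y$, so it is of this kind.

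(ii) The construction extends that of the functor $\phi_Y$ in \cite[Section 3.1]{ENO2}. Choose a simple $Y\in\K_1(b,b')$. Lemma \ref{simple} gives simple objects $W_a$ with $Y\ot\R_{b'}(1,a)=\R_b(1,a)\ot W_a$. It also gives
\[
W_a\ot\R_{b'}(a,a')=\R_b(a,a')\ot W'
\]
for some simple $W'$. Tensoring on the left with a nonzero object of $\R_b(1,a)$ shows that $W'\cong W_{a'}$. Tensoring with $W_a$ or $W_{a'}$ is fully faithful on $\C$. So there are equivalences $T':\tC(a,a')\to\R_{b'}(a,a')$ with natural isomorphisms $c_X:T(X)\ot W_{a'}\to W_a\ot T'(X)$. By the same full faithfulness, there is a unique tensor structure on $T'$ making $c$ multiplicative, and it satisfies the coherence axiom.

If $T''$ is a second such chart, then $\P(T',T'')\ne0$, by taking duals and tensor products. By (i) this category contains a crossing $W$ with $W_1=\one$. Then $W_a\cong\one$ for all $a$ by (D1), and $c$ gives an isomorphism $T'\cong T''$.
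\end{proof}

\subsection{The universal cover of an exact factorization}
Put $\M=\tC\boxtimes\tD$. It also has rows and columns, formed by the $1$-morphisms $X\boxtimes\one$ and $\one\boxtimes Y$ respectively. Call an equivalence \emph{admissible} if it maps each row equivalently onto a row, and each column equivalently onto a column.

\begin{theorem}\label{split}
(i) There is an admissible equivalence $\Pi:\tE\to\M$ which is the identity on $\R_1=\tC$ and on $\K_1=\tD$. It is unique up to isomorphism. In particular, $\E_1$ is the ordinary Deligne product $\C_1\boxtimes\D_1$.

(ii) Every admissible autoequivalence of $\M$ is isomorphic to $R\boxtimes S$, for unique $R\in\Sigma_\C$ and $S\in\Sigma_\D$.
\end{theorem}

\begin{proof}
Let $T_1$ be the identity chart of $\R_1$. For the other $b$, choose charts $T_b$ with $\P(T_1,T_b)\ne0$. Then all $\P(T_b,T_{b'})$ are nonzero, and they are the morphism categories of a $2$-category $\P$ with object set $H$. By Lemma \ref{charts}(i), evaluation $\P\to\K_a$ is an equivalence for every $a$. Let $Y\mapsto W^Y$ be an inverse of the evaluation $\P\to\K_1=\tD$. Define $\Phi:\M\to\tE$ by
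\begin{equation}\label{Phi}
\Phi(X\boxtimes Y)=T_b(X)\ot W^Y_{a'},\qquad X\in\tC(a,a'),\ Y\in\tD(b,b').
\end{equation}
Its tensor structure exchanges the two middle factors by $c^{-1}$, and then applies the tensor structures of $T_b$ and of $Y\mapsto W^Y$. The coherence axiom follows from those of these two functors and from the multiplicativity of $c$ in $X$ and in $W$. By \eqref{rowcol}, $\Phi$ is an admissible equivalence. Let $\Pi$ be its inverse, adjusted by an isomorphism to be the identity on $\R_1$ and $\K_1$.

Now let $\Theta$ be an admissible autoequivalence of $\M$. Its restrictions to the first row and the first column define $R$ and $S$, which are therefore unique. Dividing by $R\boxtimes S$, we may assume that these restrictions are identities. Then $\Theta$ fixes all objects. Put $\Phi'=\Phi\Theta$. The functors $T'_b=\Phi'(-\boxtimes\one)$ are charts. The objects $\Phi'(\one\boxtimes Y)$ form crossings $W'^Y$, with $c$ coming from
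\[
(X\boxtimes\one)\ot(\one\boxtimes Y)\cong X\boxtimes Y\cong(\one\boxtimes Y)\ot(X\boxtimes\one).
\]
The functor $\Phi'$ is recovered from these data by \eqref{Phi}. By Lemma \ref{charts}(ii) we may identify $T'_b$ with $T_b$. Then $Y\mapsto W'^Y$ and $Y\mapsto W^Y$ are both inverse to evaluation, so they are isomorphic. Hence $\Phi'\cong\Phi$ and $\Theta\cong\Id$. This proves (ii), and the uniqueness in (i) follows.
\end{proof}

The deck transformations $\tau_l$ of $\tE$ are admissible. So we may define homomorphisms $\phi:L\to\Sigma_\C$ and $\psi:L\to\Sigma_\D$ by
\[
\Pi\tau_l\Pi^{-1}\cong\phi(l)\boxtimes\psi(l).
\]
For $g\in G$, the transformation $\tau_g$ preserves $\R_1$ and acts on it as the deck transformation. The same holds for $H$ and $\K_1$. Hence $(L,\phi,\psi)$ is a matched triple. It depends only on the marked class of $\E$. Here and below, we identify triples along isomorphisms of $L$ which are the identity on $G$ and $H$.

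The following lemma computes $\phi$ in practice.

\begin{lemma}\label{recognize}
Let $h\in H$, and let $R$ be an autoequivalence of $\tC$ with $R(a)=h\tr a$. Suppose there are nonzero objects $W_a\in\D_{h\tl a}$ and natural multiplicative isomorphisms $R(X)\ot W_{a'}\cong W_a\ot X$, $X\in\tC(a,a')$. Then $\phi(h)$ is the class of $R$.
\end{lemma}

\begin{proof}
These data form a nonzero crossing from $T_1$ to the chart $\tau_hT_1R^{-1}$. By Lemma \ref{charts}(ii), $\tau_hT_1\cong T_hR$. By the definition of $\phi$, we also have $\tau_hT_1\cong T_h\phi(h)$.
\end{proof}

\subsection{The exact factorizations attached to a matched triple}
Fix any matched triple $(L,\phi,\psi)$. Write $l\cdot a$ for the action of $L$ on objects. The object sets of $\tC$ and $\tD$ are $L/H$ and $L/G$ as $L$-sets, so we can identify the object set of $\M$ with $L$.

Choose representatives $\phi_l$ of $\phi(l)$ and isomorphisms $\mu_{l,m}:\phi_l\phi_m\to\phi_{lm}$. We require that $\phi_g=\tau_g$ for $g\in G$, and that $\mu_{l,m}=\id$ if $l,m\in G$ or if one of $l,m$ is $1$. By Lemma \ref{scalars}, there are scalars $\delta_\phi(l,m,n,r)$ such that
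\begin{equation}\label{delta}
\mu_{lm,n}\circ(\mu_{l,m}\phi_n)=\delta_\phi(l,m,n,r)\;\mu_{l,mn}\circ(\phi_l\mu_{m,n})
\quad\text{on }\tC(1,r\cdot1).
\end{equation}
Define $\delta_\psi$ in the same way, with $G$ and $H$ interchanged.

\begin{lemma}
$\delta_\phi$ is a cocycle in $C^4(L;G,H)$, and its class does not depend on the choices.
\end{lemma}

\begin{proof}
The cochain is normalized, and it equals $1$ on $G^4$ by our choices. It equals $1$ whenever $r\in H$, since automorphisms act trivially on $\tC(1,1)$. On $\tC(r\cdot1,rs\cdot1)$, the scalar in \eqref{delta} is replaced by $\delta_\phi(l,m,n,rs)/\delta_\phi(l,m,n,r)$. Comparing the five composites $\phi_l\phi_m\phi_n\phi_r\to\phi_{lmnr}$ on $\tC(1,s\cdot1)$ therefore gives $d\delta_\phi=1$.

Suppose $\mu_{l,m}$ is changed by an automorphism which acts on $\tC(1,n\cdot1)$ by $u(l,m,n)$. Then $u\in C^3(L;G,H)$, and $\delta_\phi$ is divided by $du$. Replacing the $\phi_l$ by isomorphic functors and transporting $\mu$ leaves $\delta_\phi$ unchanged.
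\end{proof}

Put $\A_\phi=\bigoplus_{l\in L}\tC(1,l\cdot1)$. For $X,Y,Z$ of degrees $l,m,n$, set $X\odot Y=X\ot\phi_l(Y)$, and define an associator by
\[
\id_X\ot J(1\ot\mu_{l,m}^{-1}):\ X\ot\phi_l(Y)\ot\phi_{lm}(Z)\to X\ot\phi_l(Y\ot\phi_m(Z)).
\]
Consider the pentagon on four objects of degrees $l,m,n,r$. The maps $J$ on its two sides agree, by coherence of $\phi_l$ and compatibility of $\mu$ with tensor structures. What remains acts on the fourth object. It is $(\phi_l\mu_{m,n}^{-1})\mu_{l,mn}^{-1}$ on the long side and $(\mu_{l,m}^{-1}\phi_n)\mu_{lm,n}^{-1}$ on the short side. So the long side equals $\delta_\phi(l,m,n,r)$ times the short side. Graded categories with such a defect appear in \cite{ENO1,JOY}.

Define $\A_\psi$ similarly. For $\omega\in C^3(L;G,H)$, let $\E(\omega)$ be the fiber product
\[
\bigoplus_{l\in L}(\A_\phi)_l\boxtimes(\A_\psi)_l=\bigoplus_{l\in L}\M(1,l),
\]
with the product of the two associators multiplied by $\omega$. Its pentagon axiom is equivalent to
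\begin{equation}\label{pent}
\delta_\phi\,\delta_\psi\,d\omega=1.
\end{equation}

To recover $\omega$ from a category, we use the following notion. Put $\rho_l=\phi_l\boxtimes\psi_l$. From now on $\mu_{l,m}$ also denotes the resulting isomorphism $\rho_l\rho_m\to\rho_{lm}$.

\begin{definition}
Let $\E$ be an exact factorization with triple $(L,\phi,\psi)$. A \emph{frame} of $\E$ consists of $\Pi$ as in Theorem \ref{split}(i) and isomorphisms $\epsilon_l:\rho_l\Pi\to\Pi\tau_l$. We require that $\epsilon_1=\id$, that $\epsilon_g$ be the identity on $\R_1$ for $g\in G$, and that $\epsilon_h$ be the identity on $\K_1$ for $h\in H$. The \emph{cochain of the frame} is defined by
\begin{equation}\label{omega}
\epsilon_{lm}\circ(\mu_{l,m}\Pi)=\omega(l,m,n)\;(\epsilon_l\tau_m)\circ(\rho_l\epsilon_m)\quad\text{on }\tE(1,n).
\end{equation}
\end{definition}

Frames exist, since by Lemma \ref{scalars} any automorphism on one row or one column extends to $\tE$. The normalizations give $\omega\in C^3(L;G,H)$.

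\begin{proposition}\label{construct}
If $\omega$ satisfies \eqref{pent}, then $\E(\omega)$ is an exact factorization $\C\bullet\D$ with triple $(L,\phi,\psi)$. It has a frame with cochain $\omega$.
\end{proposition}

\begin{proof}
The functors $X\mapsto X\boxtimes\one\in\M(1,g)$ for $X\in\C_g$, and $Y\mapsto\one\boxtimes Y\in\M(1,h)$ for $Y\in\D_h$, are monoidal embeddings, by the normalizations of $\mu$ and $\omega$. Their images are closed under subquotients by (D1). We have $(X\boxtimes\one)\odot(\one\boxtimes Y)=X\boxtimes\psi_g(Y)$, so the product gives an equivalence $\C_g\boxtimes\D_h\to\M(1,gh)$.

The cover of $\E(\omega)$ has morphism category $\M(1,m)$ from $l$ to $lm$. Define $\Pi$ on this category to be $\rho_l$, with tensor structure
\[
j=\omega(l,m,n)\,J(1\ot\mu_{l,m}^{-1}):\ \rho_l(Y)\ot\rho_{lm}(Z)\to\rho_l(Y\odot Z).
\]
The associator of $\E(\omega)$ is $\id_X\ot j$. So the coherence axiom for $j$ is the pentagon with its first factor cancelled. Thus $\Pi$ is an admissible equivalence onto $\M$, equal to the identity on the first row and column. Since $1$-morphisms in $\M$ have duals, $\E(\omega)$ is rigid.

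On the same morphism category, put $\epsilon_k=\omega(k,l,m)^{-1}\mu_{k,l}$. By \eqref{delta}, the two sides of its compatibility with tensor structures differ by the scalar $(\delta_\phi\delta_\psi\,d\omega)(k,l,m,n)=1$. So $\epsilon_k$ is an isomorphism $\rho_k\Pi\to\Pi\tau_k$. This identifies the triple and gives a frame. On morphisms from $1$ to $n$, the maps $\epsilon_{lm}$ and $\rho_l\epsilon_m$ are identities, while $\epsilon_l\tau_m=\omega(l,m,n)^{-1}\mu_{l,m}$. Hence \eqref{omega} holds.
\end{proof}

\subsection{Classification theorems}

\begin{theorem}\label{class}
Let $\C,\D$ be discretely graded and let $(L,\phi,\psi)$ be a matched triple. The map $\omega\mapsto\E(\omega)$ induces a bijection from
\[
\{\omega\in C^3(L;G,H):\ \delta_\phi\delta_\psi\,d\omega=1\}\,/\,dC^2(L;G,H)
\]
to the set of marked classes of exact factorizations $\C\bullet\D$ with this triple. Thus the latter set is nonempty if and only if $[\delta_\phi][\delta_\psi]=1$, and then it is a torsor over $H^3(L;G,H)$, acting by rescaling the associator.
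\end{theorem}

\begin{proof}
Let $\E$ have the given triple, and choose a frame with cochain $\omega$. Define $\Psi:\E\to\E(\omega)$ to be $\Pi$ on each $\E_l=\tE(1,l)$. For $X\in\E_l$, give it the tensor structure
\[
\Pi(X)\ot\rho_l\Pi(Y)\xrightarrow{\ 1\ot\epsilon_l\ }\Pi(X)\ot\Pi\tau_l(Y)\xrightarrow{\ J\ }\Pi(X\ot Y).
\]
In the coherence axiom for $\Psi$ on objects of degrees $l,m,n$, the maps $J$ on the two sides agree, and what remains on the third object is exactly \eqref{omega}. So $\Psi$ carries the associator of $\E$ to that of $\E(\omega)$. In particular, \eqref{pent} holds. Since $\Psi$ is the identity on $\C$ and $\D$, it is a marked equivalence.

Next we determine how $\omega$ depends on the frame. Any two choices of $\Pi$ are isomorphic. The isomorphism restricts on $\R_1$ and $\K_1$ to automorphisms of the identity, given by functions $f_1(a)$ and $f_2(b)$ as in Lemma \ref{scalars}. Dividing by the automorphism given by $f_1(a)f_2(b)$, we may assume that it is the identity on $\R_1$ and $\K_1$. It then transports frames to frames with the same cochain, so we may fix $\Pi$.

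The remaining freedom is to multiply $\epsilon_l$ by an automorphism acting on $\tE(1,n)$ by a scalar $u(l,n)$. Here $u$ is an arbitrary element of $C^2(L;G,H)$, and by \eqref{omega} this change divides $\omega$ by $du$. So the cochains of the frames of $\E$ form exactly one coset of $dC^2(L;G,H)$.

A marked equivalence may be adjusted to be the identity on $\C$ and $\D$. Its lift to the covers commutes with deck transformations, so it transports frames without changing their cochains. Hence the coset depends only on the marked class of $\E$. It determines this class by the first paragraph. By Proposition \ref{construct}, the coset attached to $\E(\omega)$ is that of $\omega$.
\end{proof}

\begin{corollary}\label{trivialU}
Suppose $U_\C=1$. Then the marked classes of exact factorizations $\C\bullet\D$ are in bijection with the homomorphisms from $U_\D$ to the group $\Aut(\C)$ of classes of tensor autoequivalences. The trivial homomorphism gives $\C\boxtimes\D$. In particular, if also $U_\D=1$, then $\C\boxtimes\D$ is the only exact factorization.
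\end{corollary}

\begin{proof}
Here $L=H$ and $\Sigma_\C=\Aut(\C)$, the map $\psi$ is the deck action, and all groups $C^n(L;G,H)$ are trivial.
\end{proof}

Now let $\C,\D$ be semisimple. A pair of homomorphisms $\overline\phi:H\to\bAut_1(\C)$, $\overline\psi:G\to\bAut_1(\D)$ defines a matched triple by Lemma \ref{kernel}:
\begin{equation}\label{pair}
L=G\times H,\qquad\phi(g,h)=\tau_g\overline\phi(h),\qquad\psi(g,h)=\tau_h\overline\psi(g).
\end{equation}

\begin{theorem}\label{twisted}
An exact factorization of semisimple tensor categories is a twisted Deligne product if and only if its triple has the form \eqref{pair}. Hence a pair $(\overline\phi,\overline\psi)$ comes from a twisted Deligne product if and only if $[\delta_\phi][\delta_\psi]=1$ in $\Gamma_4(G,H)$. In that case the marked classes with this pair form a single free orbit of $\Gamma_3(G,H)$.
\end{theorem}

\begin{proof}
If $\E$ is a twisted Deligne product, then $G$ and $H$ commute in $L$. For simple $Y\in\D_h$, natural isomorphisms $\phi_Y(X)\ot Y\cong Y\ot X$ define a tensor autoequivalence $\phi_Y$ of $\C$ fixing all simple objects, as in \cite[Section 3.1]{ENO2}. Lemma \ref{recognize} with $W_a=Y$ shows that $\phi(h)$ is the class of $\widetilde\phi_Y$, so it lies in $\bAut_1(\C)$. The same argument applies to $\psi$.

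Conversely, let the triple be \eqref{pair}, and take simple $X\in\C_g$, $Y\in\D_h$. In $\E(\omega)$, their two products are $X\boxtimes\psi_g(Y)$ and $\phi_h(X)\boxtimes Y$, and both are isomorphic to $X\boxtimes Y$. The remaining statements follow from Theorem \ref{class}.
\end{proof}

The proof shows that $\overline\phi$ is the homomorphism of \cite[Section 3.2]{ENO2}. Our $\overline\psi$ is the pointwise inverse of the antihomomorphism defined there. For $U_\C=1$, the twisted Deligne products are thus in bijection with $\Hom(U_\D,\Aut_1(\C))$.

Finally, recall the bicrossed product of fusion categories \cite[Section 4]{MPP1}. Its input consists of faithful gradings of $\C,\D$ by groups $G',H'$, an exact factorization $L'=G'H'$, and two crossed actions in the sense of \cite{N}. The first is an action $\tr$ of $H'$ on the abelian category $\C$, with $h\tr\C_g=\C_{h\tr g}$ and coherent isomorphisms
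\[
h\tr(X\ot X')\cong(h\tr X)\ot((h\tl\deg X)\tr X').
\]
The second is an analogous right action $\tl$ of $G'$ on $\D$. Then $\C\bowtie\D$ is $\C\boxtimes\D$ with the product
\[
(X\boxtimes Y)\ot(X'\boxtimes Y')=(X\ot(\deg Y\tr X'))\boxtimes((Y\tl\deg X')\ot Y').
\]
Its associator is the product of one factor built from each crossed action. In other words, $\C\bowtie\D$ is the fiber product over $L'$ of $\C\bowtie\Vec_{H'}$ and $\Vec_{G'}\bowtie\D$, where the crossed actions on the pointed categories have identity constraints. Being a bicrossed product is unaffected by changing the embeddings by autoequivalences of $\C$ and $\D$.

\begin{theorem}\label{bicrossed}
An exact factorization of fusion categories with triple $(L,\phi,\psi)$ is marked equivalent to a bicrossed product if and only if $[\delta_\phi]=1$ in $H^4(L;G,H)$.
\end{theorem}

\begin{proof}
First note that $\Sigma_{\Vec_H}$ is the group of permutations of $H$. Indeed, every morphism category of the cover is $\Vec$, and a tensor structure $J(b,b',b'')$ on the identity is trivialized by the scalars $J(1,b,b')$. Permutations act strictly, so for $\D=\Vec_H$ we can take $\delta_\psi=1$.

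Let $\E=\C\bowtie\D$. The groups $G',H'$ are quotients of $G,H$. The formula for the product shows that $L\to L'$ is a homomorphism and that $h\tr\C_g=\C_{h\tr g}$ for $h\in H$, $g\in G$. So the crossed action of $H'$ pulls back to a crossed action of $H$. It defines an exact factorization $\C\bowtie\Vec_H$ with group $L$.

Let $R_h$ be the autoequivalence acting on $\tC(a,a')$ by $(h\tl a)\tr-$. Apply Lemma \ref{recognize} in $\E$ with $W_a=Y\tl a$, where $0\ne Y\in\D_h$, and in $\C\bowtie\Vec_H$ with $W_a=h\tl a$. In both categories we get $\phi(h)=R_h$. Theorem \ref{class} for $\C\bowtie\Vec_H$ now gives $[\delta_\phi]=1$.

Conversely, let $\E=\E(\omega)$ and $[\delta_\phi]=1$. Choose $\omega_1\in C^3(L;G,H)$ with $\delta_\phi\,d\omega_1=1$. Rescale the associator of $\A_\phi$ by $\omega_1$, and that of $\A_\psi$ by $\omega/\omega_1$. By Proposition \ref{construct} we obtain exact factorizations $\A=\C\bullet\Vec_H$ and $\B=\Vec_G\bullet\D$. Their fiber product over $L$ is $\E$.

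In $\A$, put $h\tr X=h\ot X\ot(h\tl g)^{-1}$ for $X\in\C_g$. Multiplication in $\Vec_H$ makes this a crossed action, and $X\boxtimes h\mapsto X\ot h$ identifies $\C\bowtie\Vec_H$ with $\A$ (cf.~\cite{MPP2}). Similarly $\B=\Vec_G\bowtie\D$. Hence $\E=\C\bowtie\D$.
\end{proof}

\subsection{Examples}
For $\C=\Vec_G$ and $\D=\Vec_H$, a matched triple is just a group $L=GH$, and both cocycles are trivial. So Theorem \ref{class} recovers Example \ref{groups}. The next example shows that the obstruction can be nontrivial, and that the contributions of the two factors can cancel.

\begin{example}\label{heis}
Let $\k=\mathbb C$, let $p$ be an odd prime, and let $\zeta=e^{2\pi i/p}$. Put $V=\mathbb F_p^2$, with determinant form $v\wedge v'$. Put $A=V\oplus V^*$, with the form
\[
s((v,w),(v',w'))=w'(v)-w(v').
\]
For a linear map $m:V\to V^*$, let $u_m(v,w)=(v,w+mv)$. The $u_m$ with $m$ symmetric form a group $Q$ of order $p^3$ preserving $s$. Let $\C$ be the category of $Q$-equivariant $A$-graded vector spaces. Thus $\C=\Rep(\widehat A\rtimes Q)$. The center of $\widehat A\rtimes Q$ is $\widehat V$, so $U_\C=V$ by \cite{GN}, and the degree is the coordinate $v$.

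We combine two familiar sources of elements of $\Aut_1(\C)$, namely invariant twists and class-preserving automorphisms (see \cite{GK}). Define $n:V\to V^*$ by $(nv)(v')=v\wedge v'$. For $t,r,z\in\mathbb F_p$, let $T_{t,r,z}$ be the functor which regrades by $u_{rn}$. Its tensor structure on components of original degrees $\alpha=(v,w)$ and $\alpha'=(v',w')$ is
\[
\zeta^{\,t\,s(\alpha,\alpha')+z\,v\wedge v'}.
\]
This is a tensor autoequivalence of $\C$, since $u_{rn}$ commutes with $Q$ and the bicharacter is $Q$-invariant.

It fixes every simple object. Indeed, $u_{rn}$ fixes the points $(0,w)$. For $v\ne0$, the set $\{v\}\times V^*$ is a single $Q$-orbit preserved by $u_{rn}$. A simple object supported on it is determined by the character by which the common stabilizer of its points acts, and regrading does not change this character.

Since $s(u_{rn}\alpha,u_{rn}\alpha')=s(\alpha,\alpha')-2r\,v\wedge v'$, we have
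\[
T_{t,r,z}\,T_{t',r',z'}=T_{t+t',\,r+r',\,z+z'-2tr'}.
\]
Moreover, $T_{0,0,z}=(\Id,\zeta^{z\,v\wedge v'})$. So $(t,r)\mapsto T_{t,r,0}$ is a homomorphism $\mathbb F_p^2\to\bAut_1(\C)$.

Take $\D=\C$. Use coordinates $v=(x,y)$ on $G=V$ and $(t,r)$ on $H=V$. For $c\in\mathbb F_p$, put
\[
\overline\phi(t,r)=T_{t,r,0},\qquad\overline\psi_c(x,y)=T_{cx,y,0}.
\]
For $l=(v,(t,r))\in L$, take $\phi_l=\tau_v\widetilde T_{t,r,0}$. As in the proof of Lemma \ref{kernel}, we can take $\mu_{l_1,l_2}$ to be the scalar $\zeta^{-2t_1r_2\,a\wedge v}$ on $\tC(a,a+v)$. This scalar is $1$ for $a=0$, so only the factor $\mu_{l_1,l_2}\phi_{l_3}$ contributes to \eqref{delta}. The computation for $\psi$ is the same, and we get
\[
\delta_\phi=\zeta^{-2t_1r_2(x_3y_4-y_3x_4)},\qquad
\delta_\psi=\zeta^{-2c\,x_1y_2(t_3r_4-r_3t_4)}.
\]
By graded commutativity of the cup product in $H^*(L,\mathbb F_p)$, it follows that $[\delta_\psi]=[\delta_\phi]^c$. The alternating product of the values of a $4$-cocycle over the $24$ orderings of a basis of $L$ depends only on its cohomology class. For $\delta_\phi$ and the basis dual to $t,r,x,y$, it equals $\zeta^{-4}\neq1$. So $[\delta_\phi]$ has order $p$.

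By Theorem \ref{twisted}, the pair $(\overline\phi,\overline\psi_c)$ comes from a twisted Deligne product if and only if $c=-1$. By Theorem \ref{bicrossed}, the resulting fusion categories, of dimension $p^{14}$, are not bicrossed products of $\C$ and $\D$.
\end{example}

\begin{example}\label{lie}
The assumption that the factors are discretely graded cannot be omitted. Let $\mathfrak g$ be the Lie algebra with basis $x,y$ and $[x,y]=y$. In characteristic zero, let $K=U(\mathfrak g)$. In characteristic $p$, let $K$ be the restricted enveloping algebra with $x^{[p]}=x$ and $y^{[p]}=0$. Let $K_1,K_2$ be the Hopf subalgebras generated by $x$ and by $y$. Denote by $\E,\C,\D$ the categories of finite-dimensional comodules over $K,K_1,K_2$. They are finite in characteristic $p$.

By the PBW theorem, multiplication $K_1\ot K_2\to K$ is an isomorphism of coalgebras, so $\E=\C\bullet\D$. The only simple object is $\one$, so $U_\C=U_\D=1$. Nevertheless, $\E$ is not tensor equivalent to $\C\boxtimes\D$. Indeed, $K$ is cocommutative, so $\End(\Id_\E)=K^*$. The elements $z$ of this algebra with $z_{E\ot E'}=z_E\ot1+1\ot z_{E'}$ form the dual of $K^+/(K^+)^2$, where $K^+$ is the augmentation ideal. This space has dimension $1$ in characteristic zero and $0$ in characteristic $p$. For $K_1\ot K_2$, the dimensions are $2$ and $1$. So the conclusion of Corollary \ref{trivialU} fails.
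\end{example}

\section{Appendix: finite tensor categories in characteristic zero}

We use two known results about a finite tensor category $\C$. First, the Drinfeld center $\Z(\C)$ is a factorizable finite braided tensor category, and every object of $\C$ is a subquotient of an object of $\Z(\C)$ \cite[Sections 7.13 and 8.6]{EGNO}. Second, every tensor subcategory $\B$ of a factorizable finite braided tensor category satisfies $\B''=\B$, where the prime denotes the M\"uger centralizer \cite[Theorem 1.1 and Section 4]{Sh}.

\begin{proposition}\label{finite}
If $\C$ is finite and $\operatorname{char}\k=0$, then $\C_\ad=\C_1$.
\end{proposition}

\begin{proof}
Let $\B\subset\Z(\C)$ be the tensor subcategory generated by $(F_\C,\varsigma)$. The underlying objects of $\B$ lie in $\C_\ad$.

We claim that the underlying object of any $Z\in\B'$ is a multiple of $\one$. The map $\varsigma_Z$ is inverse to the half-braiding of $Z$ at $F_\C$. By naturality of the latter, $\varsigma_Z(i_\one\ot1)=1\ot i_\one$. By \eqref{standard}, this means that $i_Z=i_\one\ev_Z$. So the image of $i_Z$ is contained in that of $i_\one$.

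The functor $\ot:\C\boxtimes\C\to\C$ is exact and faithful. Hence the same containment holds for the images of $Z^*\boxtimes Z$ and $\one\boxtimes\one$ in $\int^XX^*\boxtimes X$. Write $\C=B\text{-mod}$. This coend is then the $B$-bimodule $B^*$, and the image of $Z^*\boxtimes Z$ is the space of matrix coefficients of $Z$. So the annihilator of $\one$ in $B$ kills $Z$, which proves the claim.

Thus the forgetful functor is a symmetric fiber functor on $\B'$. By Tannaka duality, $\B'=\Rep(U)$ for a finite group scheme $U$. Since $\operatorname{char}\k=0$, this is an ordinary finite group. For $X\in\C$, the half-braidings $Z\ot X\to X\ot Z$ with $Z\in\B'$ are natural in $Z$. So they are given by the flip composed with an element
\[
\sum_{u\in U}u\ot e_{u,X}\in\k U\ot\End(X).
\]
Multiplicativity in $Z$ says that the $e_{u,X}$ are orthogonal idempotents with sum $1$. Naturality and multiplicativity in $X$ say that they define a grading of $\C$ by $U^{\mathrm{op}}$. By universality, $e_{1,X}=\id$ for $X\in\C_1$. Therefore every object of $\Z(\C)$ whose underlying object lies in $\C_1$ centralizes $\B'$, and so belongs to $\B''=\B$.

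Finally, any $X\in\C_1$ is a subquotient of an object of $\Z(\C)$. The half-braiding of that object preserves its component of degree $1$. So $X$ is a subquotient of an object of $\B$, and $X\in\C_\ad$.
\end{proof}

\begin{thebibliography}{MPP2}

\bibitem[BSV]{BSV} S. Baaj, G. Skandalis, S. Vaes, \emph{Measurable Kac cohomology for bicrossed products}, Trans. Amer. Math. Soc. 357 (2005), 1497--1524.

\bibitem[BG]{BG} T. Basak, S. Gelaki, \emph{Exact factorizations and extensions of finite tensor categories}, J. Algebra 631 (2023), 46--71.

\bibitem[BV]{BV} A. Brugui\`eres, A. Virelizier, \emph{Quantum double of Hopf monads and categorical centers}, Trans. Amer. Math. Soc. 364 (2012), 1225--1279.

\bibitem[CM]{CM} M. Cohen, S. Montgomery, \emph{Group-graded rings, smash products, and group actions}, Trans. Amer. Math. Soc. 282 (1984), 237--258.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

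\bibitem[ENO1]{ENO1} P. Etingof, D. Nikshych, V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010), 209--273.

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych, V. Ostrik, \emph{Twisted Deligne products of semisimple tensor categories}, arXiv:2607.19560.

\bibitem[G]{G} S. Gelaki, \emph{Exact factorizations and extensions of fusion categories}, J. Algebra 480 (2017), 505--518.

\bibitem[GN]{GN} S. Gelaki, D. Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. 217 (2008), 1053--1071.

\bibitem[GK]{GK} P. Guillot, C. Kassel, \emph{Cohomology of invariant Drinfeld twists on group algebras}, Int. Math. Res. Not. (2010), 1894--1939.

\bibitem[JOY]{JOY} T. Johnson-Freyd, V. Ostrik, Z. Yu, \emph{On the structure of Witt groups and minimal extension conjecture}, arXiv:2601.09060.

\bibitem[K]{K} G. I. Kac, \emph{Extensions of groups to ring groups}, Math. USSR-Sb. 5 (1968), 451--474.

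\bibitem[MPP1]{MPP1} M. M\"uller, H. M. Pe\~na Pollastri, J. Plavnik, \emph{On bicrossed product of fusion categories and exact factorizations}, arXiv:2405.10207.

\bibitem[MPP2]{MPP2} M. M\"uller, H. M. Pe\~na Pollastri, J. Plavnik, \emph{Relation between bicrossed products and crossed extensions of fusion categories}, arXiv:2507.08562.

\bibitem[N]{N} S. Natale, \emph{Crossed actions of matched pairs of groups on tensor categories}, Tohoku Math. J. 68 (2016), 377--405.

\bibitem[Sh]{Sh} K. Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019), 106778.

\end{thebibliography}

\end{document}
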